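\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\CV}{\mathcal V}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Regularity of the variation operator]{Endpoint regularity of the variation operator of centered averages}
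\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\CV_\rho f(x)$ be the $\rho$-variation, with respect to the radius, of the averages of $f$ over the intervals centered at $x$. We prove that $\CV_\rho$ is bounded on $BV(\R)$, and from $W^{1,1}(\R)$ to $\dot W^{1,1}(\R)$, if and only if $\rho>1$. The best constant is comparable to $\rho/(\rho-1)$. This is a variational form of Kurka's theorem on the centered Hardy--Littlewood maximal function. It includes the range $1<\rho\le 2$, in which $\CV_\rho$ is unbounded on Lebesgue spaces. The proof rests on integral bounds for the derivative of the averages that hold for many critical radii at once.
\end{abstract}

\maketitle

\section{Introduction}

For a real-valued $f\in L^1_{loc}(\R)$ and $r>0$, let
\[
A_rf(x):=\frac1{2r}\int_{x-r}^{x+r}f(t)\dd t .
\]
The centered Hardy--Littlewood maximal function is $Mf=\sup_{r>0}A_r|f|$. For $1\le\rho<\infty$, the \emph{variation operator} of the averages is
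\[
\CV_\rho f(x):=\sup_{0<r_0<\dots<r_n}\Big(\sum_{i=1}^n|A_{r_i}f(x)-A_{r_{i-1}}f(x)|^\rho\Big)^{1/\rho}.
\]
It satisfies $Mf\le |f|+\CV_\rho|f|$ almost everywhere, and it controls all the fluctuations of the averages, not only their largest value. By work going back to L\'epingle \cite{Lep} and Bourgain \cite{Bou}, $\CV_\rho$ is bounded on $L^p(\R)$ for $1<p<\infty$ and $\rho>2$; see \cite{JSW}. Such inequalities fail for $\rho\le2$; see \cite{AJS}.

Kinnunen \cite{Kin} proved that $M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$. Haj{\l}asz and Onninen \cite{HO} showed that the same holds for every $L^p$-bounded sublinear operator that commutes with translations, hence for $\CV_\rho$ if $\rho>2$. They asked whether $\|\nabla Mf\|_1\le C\|\nabla f\|_1$. On the line, the non-centered version is due to Tanaka \cite{Tan}, with the sharp form in \cite{AP}. The centered case was settled by Kurka \cite{Kur}, who showed that
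\begin{equation}\label{eq:kurka}
\Var(Mf)\le C\Var(f)
\end{equation}
for every $f:\R\to\R$ of bounded variation, with an absolute constant $C$. Here $\Var$ is the pointwise total variation. For the centered fractional maximal function, the endpoint bound was obtained by Beltran and Madrid \cite{BM} for $d=1$ and for radial functions, and by Weigt \cite{Wei} in general. Proofs of the centered Haj{\l}asz--Onninen inequality for $d=2$ and for all $d\ge2$ have appeared in the recent preprints \cite{OAI} and \cite{Long}.

In all these endpoint results, the derivative of the operator at a point is the derivative of a single maximizing average. Our main result shows that, on the line, endpoint regularity holds for the full variation of the averages. We are not aware of an earlier endpoint Sobolev bound for $\CV_\rho$ with any finite $\rho$. Write $\rho'=\rho/(\rho-1)$.

\begin{theorem}\label{thm:main}
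There is an absolute constant $C$ such that
\begin{equation}\label{eq:main}
\Var(\CV_\rho f)\le C\rho'\Var(f)
\end{equation}
for all $1<\rho<\infty$ and all $f:\R\to\R$ of bounded variation. If $f\in W^{1,1}(\R)$, then $\CV_\rho f$ is absolutely continuous and $\|(\CV_\rho f)'\|_1\le C\rho'\|f'\|_1$.
\end{theorem}

Thus the classical restriction $\rho>2$ disappears at the derivative level. Both the range of $\rho$ and the order of the constant are optimal.

\begin{theorem}\label{thm:sharp}
For $1<\rho<\infty$, the best constant in $\Var(\CV_\rho f)\le C_\rho\|f'\|_1$, $f\in W^{1,1}(\R)$, satisfies $C_\rho\ge c\rho'$ with an absolute $c>0$. For $\rho=1$ the inequality fails.
\end{theorem}

We also obtain a variational form of Temur's discrete version \cite{Tem} of \eqref{eq:kurka}.

\begin{corollary}\label{cor:discrete}
Let $1<\rho<\infty$ and let $F:\Z\to\R$ have bounded variation. If $W(n)$ is the $\rho$-variation of the sequence $\big(\frac1{2N+1}\sum_{|k|\le N}F(n+k)\big)_{N\ge0}$, then
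\[
\sum_{n\in\Z}|W(n+1)-W(n)|\le C\rho'\sum_{n\in\Z}|F(n+1)-F(n)|.
\]
\end{corollary}

The operator $M$ preserves monotonicity of nonnegative functions, but $\CV_\rho$ does not. Its derivative is an alternating sum of the quantities $A_rf'(x)$ over arbitrarily many radii. These radii are only \emph{critical}, in the sense that $\partial_rA_rf(x)=0$. Our main idea is to use \eqref{eq:kurka} to partition the line into cells on which $Mf-f$ is roughly constant, and is at least the variation of $f$ on the cell. The sizes of $Mf-f$ on the cells are then summable. Since $A_rf-f$ is a multiple of the second derivative of a mollification of $f$, this controls the convexity of $f$ at all larger scales. One consequence, proved in Proposition \ref{prop:one} for piecewise affine $f\ge0$, is
\[
\int_\R\sup\Big\{|A_rf'(x)|:\ r\text{ critical},\ \ Mf(x)-f(x)\le\int_{x-r}^{x+r}|f'|\Big\}\dd x\le C\|f'\|_1 .
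\]
The supremum includes every positive maximizing radius, and in general many others. The use of the identity $\partial_rA_rf=0$ at a maximizing radius follows \cite{Lui,LM,BM}.

We use \eqref{eq:kurka} as an input. We do not settle the conjecture that it holds with $C=1$, for which see \cite{BW,CW}, and we leave the analogue of Theorem \ref{thm:main} for $d\ge2$ open.
\medskip

\textit{Structure of the paper.} Section \ref{sec:derivative} contains the formula for $(\CV_\rho f)'$ and the construction of the cells. Section \ref{sec:critical} contains three estimates for critical radii. They are combined in Section \ref{sec:bounded} to prove \eqref{eq:main}. Absolute continuity and Theorem \ref{thm:sharp} are proved in Section \ref{sec:last}.

\section{The derivative of the variation operator}\label{sec:derivative}

We write $X\lesssim Y$ if $X\le CY$ with an absolute constant $C$; in particular, $C$ does not depend on $\rho$. Set $B(x,r)=[x-r,x+r]$. A dyadic number is an integer power of $2$. For a function $h$ on an ordered set $\CR$, let $\|h\|_{V^\rho(\CR)}$ be its $\rho$-variation. Unless stated otherwise, $1<\rho<\infty$.

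Let $\CP$ be the class of continuous functions on $\R$ that are piecewise affine with finitely many pieces, and constant near $-\infty$ and near $+\infty$. Up to and including the proof of Proposition \ref{prop:local} we assume that $f\in\CP$. We put
\[
\mathrm d\mu=|f'|\dd x,\qquad u(x,r)=A_rf(x),\qquad v(x,r)=\partial_xu(x,r)=\frac{f(x+r)-f(x-r)}{2r}.
\]
The function $u$ extends continuously to $\R\times[0,\infty]$, with $u(\cdot,0)=f$ and $u(\cdot,\infty)$ constant. Accordingly $v(x,0)=f'(x)$ and $v(x,\infty)=0$.

The letter $\Omega$ denotes a closed interval, bounded or not. We write $f_\Omega$ for the function in $\CP$ that equals $f$ on $\Omega$ and is constant on each component of $\R\setminus\Omega$.

From $u(x,r)=\frac12\int_0^1(f(x+rs)+f(x-rs))\dd s$ and the formula for $v$ we get
\begin{align}
\|u(x,\cdot)\|_{V^1([0,R])}&\le\tfrac12\mu(B(x,R)),\label{eq:V1}\\
\sup_{r\ge R}|v(x,r)|+\|v(x,\cdot)\|_{V^1([R,\infty])}&\lesssim\mu(\R)/R .\label{eq:outer}
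\end{align}
A radius $r\in(0,\infty)$ is \emph{critical} at $x$ if $\partial_ru(x,r)=0$, that is, if $f(x+r)+f(x-r)=2u(x,r)$. In that case
\begin{equation}\label{eq:critical}
v(x,r)=\frac{f(x+r)-u(x,r)}r=\frac{u(x,r)-f(x-r)}r,\qquad\int_{B(x,r)}(t-x)f'(t)\dd t=0 .
\end{equation}

Let $k(t)=\frac32(1-|t|)_+^2$, $k_R=R^{-1}k(\cdot/R)$ and $g_R=f*k_R$. Since $k$ is an even probability density that decreases on $[0,1]$, the value $g_R(t)$ is an average of the values $u(t,r)$, $0<r<R$. Since $k''=3\chi_{(-1,1)}-6\delta_0$,
\begin{equation}\label{eq:g}
g_R''(t)=6R^{-2}\big(u(t,R)-f(t)\big).
\end{equation}

\begin{lemma}\label{lem:derivative}
Let $\eps>0$ and $V_\eps=((\CV_\rho f)^\rho+\eps^\rho)^{1/\rho}$. The functions $\CV_\rho f$ and $V_\eps$ are Lipschitz. For each $x$ there are radii $0=r_0<r_1<\dots<r_n=\infty$ such that the increments $\Delta_i=u(x,r_i)-u(x,r_{i-1})$ have the following properties.
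\begin{enumerate}[i)]
\item $\CV_\rho f(x)^\rho=\sum_i|\Delta_i|^\rho$, and $\Delta_i\Delta_{i+1}<0$ for $0<i<n$.
\item For $0<i<n$, the radius $r_i$ is critical. It maximizes $u(x,\cdot)$ on $[r_{i-1},r_{i+1}]$ if $\Delta_{i+1}<0$, and minimizes it there if $\Delta_{i+1}>0$.
\item If $f$ and $V_\eps$ are differentiable at $x$, then
\begin{equation}\label{eq:derivative}
V_\eps'(x)=\sum_{i=1}^n\gamma_i\big(v(x,r_i)-v(x,r_{i-1})\big),\qquad\gamma_i=\sgn(\Delta_i)\Big(\frac{|\Delta_i|}{V_\eps(x)}\Big)^{\rho-1}.
\end{equation}
In particular $\|\gamma\|_{\ell^{\rho'}}\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $r\mapsto ru(x,r)$ is piecewise quadratic. Hence $u(x,\cdot)$ has at most $N$ intervals of monotonicity, with $N$ independent of $x$. We may add $0$ and $\infty$ to any sequence of radii, and we may delete $r_i$ whenever $\Delta_i\Delta_{i+1}\ge0$, without decreasing $\sum|\Delta_i|^\rho$. So only $n\le N$ needs to be considered, and the supremum is attained by compactness. The Lipschitz property follows because each $u(\cdot,r)$ is $\|f'\|_\infty$-Lipschitz.

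A maximizing sequence with the least $n$ satisfies i). If ii) failed, moving $r_i$ would increase both $|\Delta_i|$ and $|\Delta_{i+1}|$. Finally,
\[
V_\eps(y)^\rho\ge\eps^\rho+\sum_i|u(y,r_i)-u(y,r_{i-1})|^\rho
\]
for all $y$, with equality at $y=x$. Equating the derivatives at $x$ gives iii).
\end{proof}

For $x\in\Omega$ define the signed local maximal function
\[
M_\Omega f(x):=\max\{u(x,r):\ 0\le r\le\infty,\ B(x,r)\subset\Omega\},
\]
where $B(x,\infty)=\R$. It is continuous on $\Omega$. Kurka's theorem enters only through the next lemma.

\begin{lemma}\label{lem:kurka}
One has $\Var(M_\Omega f;\Omega)\lesssim\mu(\Omega)$.
\end{lemma}

\begin{proof}
Let $\tilde f=f$ on $\Omega$ and $\tilde f=2\min_\Omega f-\max_\Omega f$ elsewhere, so that $\Var(\tilde f)\le5\mu(\Omega)$. After adding a constant to $f$ we may assume that $\tilde f\ge0$. If $x\in\Omega$ and $B(x,t)\not\subset\Omega$, then $\tilde f(x+t)+\tilde f(x-t)\le2\min_\Omega f$. Therefore $M\tilde f=M_\Omega f$ in the interior of $\Omega$, and \eqref{eq:kurka} applies.
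\end{proof}

\begin{lemma}\label{lem:cells}
Let $D$ be a continuous function of bounded variation on $\Omega$ with $\inf D>0$. Then $\Omega$ is a finite union of non-overlapping closed intervals $I$, called the \emph{cells} of $D$, with numbers $a_I$ such that
\[
\tfrac12a_I\le D\le a_I\ \text{ on }I,\qquad\mu(I)\le\tfrac1{10}a_I,\qquad\sum_Ia_I\lesssim\mu(\Omega)+\Var(D;\Omega)+\sup D .
\]
If $D$ is a constant and $D\ge\mu(\Omega)$, there are at most $11$ cells.
\end{lemma}

\begin{proof}
Start at the left end $z$ of $\Omega$, with $D(z)$ understood as a limit if $z=-\infty$. Extend $I$ to the right until $\mu(I)+\Var(D;I)=D(z)/10$ or $\Omega$ is exhausted. Put $a_I=\frac32D(z)$ and repeat from the right end of $I$. All cells except possibly the last satisfy $a_I=15(\mu(I)+\Var(D;I))$, and the claims follow.
\end{proof}

The last lemma of this section is a standard argument with the truncated variation; compare \cite{Loc}. We say that $f$ \emph{rises} by $\kappa$ on an interval if it contains points $s<t$ with $f(t)-f(s)=\kappa$, and that $f$ \emph{falls} by $\kappa$ if $-f$ rises by $\kappa$.

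\begin{lemma}\label{lem:turning}
There are finite sets $\CT_\delta\subset\R$, indexed by dyadic $\delta$, with $\sum_\delta\delta\,\#\CT_\delta\le2\mu(\R)$ and the following property. Every closed interval on which $f$ both rises and falls by more than $\delta$ meets $\CT_\delta$.
\end{lemma}

\begin{proof}
Let $\CT_\delta=\{t_1<\dots<t_n\}$, $n\ge0$, maximize
\[
\sum_{i=0}^n|f(t_{i+1})-f(t_i)|-\delta n,\qquad t_0=-\infty,\quad t_{n+1}=\infty,
\]
and let $\Theta(\delta)\in[0,\mu(\R)]$ be the maximum. Then $\Theta(\delta/2)-\Theta(\delta)\ge\frac\delta2\#\CT_\delta$, and the bound for the sum follows by telescoping. Suppose that $f(t_{i+1})\ge f(t_i)$. Then $f$ cannot fall by some $\kappa>\delta$ on $(t_i,t_{i+1})$, because inserting the two corresponding points would gain at least $2\kappa-2\delta$. The other case is symmetric.
\end{proof}

\section{Estimates for critical radii}\label{sec:critical}

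\subsection{Anchored radii}

Near a jump of $f$, the function $\sup_r|v(x,r)|$ has a non-integrable singularity. The first estimate shows that criticality removes it.

Let $\CZ$ be a countable family of pairs $(z,w)\in\R\times(0,\infty)$ with $\sum w<\infty$. A critical radius $r$ at $x$ is \emph{anchored} if there is $(z,w)\in\CZ$ with
\[
|x-z|\le2r,\qquad|f(x+r)-f(z)|\le w,\qquad|f(x-r)-f(z)|\le w .
\]
For dyadic $R$, let $\CA_R(x)$ be the supremum of $|v(x,r)|$ over the anchored radii $r\in[R,2R)$. Here and below, a supremum over the empty set is zero.

\begin{lemma}\label{lem:anchor}
One has $\displaystyle\sum_R\int_\R\CA_R\lesssim\mu(\R)+\sum_{(z,w)\in\CZ}w$.
\end{lemma}

\begin{proof}
For $s\in\R$ let
\[
Z_s=f^{-1}(s)\cup\{z:\ (z,w)\in\CZ,\ |f(z)-s|\le2w\}.
\]
Then $\int\#Z_s\dd s\le\mu(\R)+4\sum w$. For a dyadic interval $Q$ of length $R/8$, let $Q^*$ be the concentric closed interval of length $9R$, and put
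\[
\omega_Q=\frac1R\int_\R\diam(Z_s\cap Q^*)\dd s .
\]
When $Z_s$ is finite, the diameter is the sum of the lengths of those gaps between consecutive points of $Z_s$ that lie in $Q^*$. A gap of length $\delta$ lies in $O(1)$ of the intervals $Q^*$ for each $R\ge\delta/9$, and in none for smaller $R$. Hence $\sum_Q\omega_Q\lesssim\int\#Z_s\dd s$, and it suffices to prove
\begin{equation}\label{eq:box}
\int_Q\CA_R\le4\omega_Q .
\end{equation}

Fix $Q$ and write $\omega=\omega_Q$. We consider only pairs $(x,r)\in Q\times[R,2R)$ with $r$ critical at $x$, and set $h(x,r)=|f(x+r)-f(x-r)|$. Suppose that $(z,w)\in\CZ$, $z\in Q^*$ and $|f(x\pm r)-f(z)|\le2w$. We claim that
\begin{equation}\label{eq:thin}
h(x,r)\,|x-z|\le R\omega .
\end{equation}
Indeed, \eqref{eq:critical} and a change of variables give
\begin{align*}
(x-z)\big(f(x+r)-f(x-r)\big)&=\int_{B(x,r)}(t-z)f'(t)\dd t\\
&=\int_\R\ \sum_{t\in B(x,r)\cap f^{-1}(s)}(t-z)\sgn f'(t)\dd s .
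\end{align*}
For almost every $s$ the signs in the sum alternate. If the number of terms is even, the modulus of the sum is at most the diameter of the set of points $t$. If it is odd, the modulus is at most $\max|t-z|$; in this case $s$ lies between $f(x-r)$ and $f(x+r)$, so $z\in Z_s$. This proves \eqref{eq:thin}.

Let $H$ be the supremum of $h$ over the anchored pairs, so that $\CA_R\le H/(2R)$ on $Q$. If $H\le16\omega$, then \eqref{eq:box} follows. Otherwise choose a pair $(x_0,r_0)$, anchored at $(z,w)$, with
\[
h_0:=h(x_0,r_0)>H/2>8\omega .
\]
Then $w\ge h_0/2>4\omega$. By \eqref{eq:thin}, $|x_0-z|\le R/8$. So for all our pairs, $x+r$ belongs to the interval $Q^+=Q^*\cap[z+R/2,\infty)$.

If $s\in f(Q^+)$ and $|s-f(z)|\le2w$, then $\diam(Z_s\cap Q^*)\ge R/2$. The set of such $s$ therefore has measure at most $2\omega<w$. But $f(Q^+)$ is an interval containing a point within $w$ of $f(z)$, so its length is at most $2\omega$. The same argument works to the left of $z$.

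Consequently every pair $(x,r)$ satisfies $|f(x\pm r)-f(x_0\pm r_0)|\le2\omega$. Thus $h(x,r)\ge h_0/2$, and \eqref{eq:thin} applies and gives $|x-z|\le2R\omega/h_0$. Hence, on $Q$, the function $\CA_R$ is at most $h_0/R$ and vanishes outside an interval of length $4R\omega/h_0$. This is \eqref{eq:box}.
\end{proof}

\subsection{A one-sided estimate}

For $x\in\Omega$, let $\CG_\Omega f(x)$ be the supremum of $|v(x,r)|$ over the critical radii $r$ with
\begin{equation}\label{eq:near}
B(x,r)\subset\Omega\qquad\text{and}\qquad M_\Omega f(x)-f(x)\le\mu(B(x,r)).
\end{equation}

\begin{proposition}\label{prop:one}
One has $\displaystyle\int_\Omega\CG_\Omega f\lesssim\mu(\Omega)$.
\end{proposition}

\begin{proof}
We may assume that $f=f_\Omega$ and $\mu(\Omega)>0$. By monotone convergence, it suffices to fix $0<\eps\le\mu(\Omega)$ and consider the radii that also satisfy $\mu(B(x,r))\ge\eps$.

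Take the cells of $D=M_\Omega f-f+\eps$. Lemmas \ref{lem:kurka} and \ref{lem:cells} give $\sum a_I\lesssim\mu(\Omega)$. Our radii satisfy $\mu(B(x,r))\ge D(x)/2$, so $B(x,r)$ is never contained in a cell. Define
\[
G(y)=\sum_{I\text{ bounded}}\frac{a_I|I|}{(|I|+\dist(y,I))^2},\qquad\text{so that}\quad\int_\R G\lesssim\mu(\Omega).
\]
Let $\Lambda\ge1000$ be an absolute constant, to be fixed below. Let $\CZ$ consist of the following pairs:
\begin{itemize}
\item $(z,\mu(\Omega))$, where $z$ is an endpoint of $\Omega$;
\item $(z,\Lambda a_I)$, where $z$ is an endpoint of a cell $I$;
\item $(z,\Lambda\delta)$, where $\delta$ is dyadic and $z\in\CT_\delta$.
\end{itemize}
By Lemmas \ref{lem:turning} and \ref{lem:anchor}, the anchored radii contribute $O(\mu(\Omega))$ to the integral. For the other radii we shall show that
\begin{equation}\label{eq:fraction}
|v(x,r)|\le CG(y)\quad\text{for all $y$ in a subinterval of $B(x,r)$ of length $r/10$}.
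\end{equation}
Then the set where their supremum exceeds $Cs$ is contained in $\{M\chi_{\{G>s\}}\ge1/20\}$. By the weak type $(1,1)$ inequality, its measure is $O(|\{G>s\}|)$. Integrating in $s$ completes the proof.

Fix a radius that is not anchored, and write $x_\pm=x\pm r$ and $B=B(x,r)$. The first family of pairs shows that $B(x,2r)\subset\Omega$. By reflection we may assume that $h:=rv(x,r)>0$. After subtracting a constant from $f$, \eqref{eq:critical} reads
\[
f(x_-)=0,\qquad u(x,r)=h,\qquad f(x_+)=2h .
\]

\emph{Step 1: $f$ is almost increasing.} Let $\eta=1/100$. We claim that $f$ falls by at most $\eta h$ on $B$, and that $f\ge(2-\eta)h$ on $[x_+,x_++r]$.

If not, there is $b\in[x_+,x_++r]$ with $(2-\eta)h\le f(b)\le2h$ such that the largest fall $\kappa$ of $f$ on $[x_-,b]$ is at least $\eta h$. Since $f(b)>f(x_-)$, the function also rises by more than $\kappa/2$ there. So $[x_-,b]$ contains a point of $\CT_\delta$, where $\kappa/4\le\delta<\kappa/2$. The oscillation of $f$ on $[x_-,b]$ is at most $2h+2\kappa\le808\delta$. Hence $r$ is anchored, a contradiction.

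In particular $\osc_Bf\le3h$. Every cell that meets $B$ has an endpoint in $B$. As $r$ is not anchored,
\begin{equation}\label{eq:smallcells}
a_I\le3h/\Lambda\qquad\text{for every cell $I$ that meets $B$}.
\end{equation}

\emph{Step 2: a mollification of $f$ has a large slope.} Step 1 and $\int_Bf=2rh$ give, for $t\in B$,
\[
f(t)(x_+-t)\le2r(1+\eta)h,\qquad(2h-f(t))(t-x_-)\le2r(1+\eta)h .
\]
Thus $f\le1.22h$ on $[x_-,x_-+r/3]$ and $f\ge0.78h$ on $[x_+-r/3,x_+]$. Put $\tau=r/200$. Then
\[
g_\tau(x_-+r/4)\le1.22h,\qquad g_\tau(x_+)\ge\tfrac12(0.78+1.99)h .
\]
So there is a point $p$ with
\begin{equation}\label{eq:slope}
p\in[x_-+r/4,\,x_+]\qquad\text{and}\qquad g_\tau'(p)\ge h/(20r).
\end{equation}

\emph{Step 3: an upper bound for that slope.} For $\sigma\le\tau$, \eqref{eq:g} gives $g_\sigma''\le6D/\sigma^2$ on $B$. Hence, for $s\le t$ in $B$,
\begin{equation}\label{eq:move}
g_\sigma'(t)\le g_\sigma'(s)+\frac6{\sigma^2}\int_s^tD .
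\end{equation}
If in addition $2\sigma\le\tau$ and $t\ge s+4\sigma$, then
\begin{equation}\label{eq:double}
g_{2\sigma}'(t)\le g_\sigma'(s)+\frac8{\sigma^2}\int_s^tD .
\end{equation}
To see this, evaluate $g_{2\sigma}'*k_\sigma=g_\sigma'*k_{2\sigma}$ at $s+2\sigma$. Both sides are averages over subsets of $[s,t]$. Use \eqref{eq:move} to bound the left side from below and the right side from above.

Fix $y\in[x_-+\tau,x_-+r/8]$, and note that $y+11\tau\le p$. Among the scales $\sigma=2^{-j}\tau$, $j\ge0$, call $\sigma$ \emph{blocked} if a cell of length at least $2\sigma$ meets $[y,y+10\sigma]$. All small scales are blocked. Let $\sigma_0$ be the largest blocked scale and let $I_0$ be a corresponding cell.

There is $q\in[y-\sigma_0,y+11\sigma_0]$ with $B(q,\sigma_0)\subset I_0$, and then $|g_{\sigma_0}'(q)|\le\frac32\mu(I_0)/\sigma_0$. If $q<y$, then $[q,y]\subset I_0$. We pass from $q$ to $y+11\sigma_0$ by \eqref{eq:move}. Next we pass from $y+11\sigma$ to $y+22\sigma$ by \eqref{eq:double}, for $\sigma_0\le\sigma<\tau$. Finally we pass from $y+11\tau$ to $p$ by \eqref{eq:move}. The result is
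\begin{equation}\label{eq:chain}
g_\tau'(p)\lesssim\frac{a_{I_0}}{\sigma_0}+\sum_{\sigma_0\le\sigma\le\tau/4}\frac1{\sigma^2}\int_y^{y+22\sigma}D+\frac1{\tau^2}\int_BD .
\end{equation}

By \eqref{eq:smallcells}, the last term is $O(h/(\Lambda r))$, and so is the first if $\sigma_0=\tau$. If $\sigma_0<\tau$, then $2\sigma_0$ is not blocked, so $2\sigma_0\le|I_0|<4\sigma_0$ and the first term is $O(G(y))$. For each $\sigma$ in the sum, $4\sigma$ is not blocked, so the cells that meet $[y,y+22\sigma]$ have length less than $8\sigma$. The sum is therefore at most
\[
\sum_{I\text{ bounded}}a_I|I|\sum_{30\sigma\ge|I|+\dist(y,I)}\sigma^{-2}\lesssim G(y).
\]
Now \eqref{eq:slope} and \eqref{eq:chain} give $h/r\le C(G(y)+h/(\Lambda r))$, with $C$ independent of $\Lambda$. Taking $\Lambda\ge2C$ proves \eqref{eq:fraction}.
\end{proof}

\subsection{A two-sided estimate}

If the averages are controlled from both sides, the supremum can be replaced by a variation norm.

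\begin{proposition}\label{prop:two}
Let $D$ be as in Lemma \ref{lem:cells}, and suppose that $|u(t,r)-f(t)|\le D(t)$ whenever $B(t,r)\subset\Omega$. Let $\CR_x$ be the set of critical radii at $x$ with $B(x,5r)\subset\Omega$ and $\mu(B(x,r))\ge D(x)/3$. Put
\[
\CF(x)=\sup_{r\in\CR_x}|v(x,r)|+\|v(x,\cdot)\|_{V^\rho(\CR_x)} .
\]
Then
\[
\int_\Omega\CF\lesssim\rho'\big(\mu(\Omega)+\Var(D;\Omega)+\sup D\big).
\]
If $D$ is a constant and $D\ge\mu(\Omega)$, then $\int_\Omega\CF\lesssim D$.
\end{proposition}

\begin{proof}
Assume that $f=f_\Omega$, and take the cells of $D$. Let $x$ be an interior point of a cell $I$, and let $d=\dist(x,\partial I)$. Every $r\in\CR_x$ satisfies $\mu(B(x,r))>\mu(I)$, so $r>d$.

We consider only the dyadic $R$ with $B(x,5R)\subset\Omega$. For these, \eqref{eq:g} and the hypothesis give
\begin{equation}\label{eq:twosided}
|f-g_R|\le D,\qquad|g_R''|\le6D/R^2\qquad\text{on }B(x,4R).
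\end{equation}
Call $R$ \emph{large} if $4R>|I|$, and \emph{small} otherwise. Put $s_R=g_R'(x)$ for large $R$ and $s_R=0$ for small $R$. With $\CR=\CR_x\cap[R,2R)$, let
\[
N_R=\sup_{r\in\CR}|v(x,r)-s_R|+\|v(x,\cdot)\|_{V^\rho(\CR)},\qquad U_R=\|u(x,\cdot)\|_{V^1(\CR)} .
\]
The usual splitting into short and long variations (see \cite{JSW}) gives
\begin{equation}\label{eq:split}
\CF(x)\lesssim\sum_RN_R+\sum_R|s_R-s_{R/2}| .
\end{equation}

\emph{Step 1: the variation of $u$ on one scale.} Suppose that $\CR\ne\emptyset$, so that $W=B(x,2R)$ contains an endpoint of $I$. Define
\[
E_R(x)=\sum_{I'\subset W}a_{I'}|I'|+\sum_{I'}\ \sum_{z\in W\cap\partial I'}\int_{W\cap I'}|t-z|\dd\mu(t),
\]
where $I'$ runs over the cells. By \eqref{eq:twosided}, on the union of the cells contained in $W$, the function $f$ is within $O(E_R)$ of an affine function in $L^1$. The rest of $W$ consists of at most two pieces of cells. On each of them we approximate $f$ by its value at the corresponding end of $W$, with an $L^1$ error of at most $E_R$.

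Thus $\|f-P\|_{L^1(W)}\lesssim E_R$, where $P$ is affine on each of three intervals. On $[R,2R]$, the function $r\mapsto A_rP(x)$ has $O(1)$ intervals of monotonicity, and $r\mapsto A_r(f-P)(x)$ has variation $O(E_R/R)$. It follows that
\begin{equation}\label{eq:U}
U_R\lesssim\osc_{\CR}u(x,\cdot)+E_R/R .
\end{equation}
A given interval of length $\delta$ lies in $B(x,2R)$ only if $4R\ge\delta$, and then only for $x$ in a set of measure at most $4R$. Therefore
\begin{equation}\label{eq:E}
\int\sum_R\frac{E_R(x)}{R^2}\dd x\lesssim\sum_{I'}\big(a_{I'}+\mu(I')\big)\lesssim\sum_{I'}a_{I'} .
\end{equation}

\emph{Step 2: small scales.} By symmetry, suppose that the nearest endpoint $z$ of $I$ is to the left of $x$. For $r\in\CR$ we have $x+r\in I$. Since $f(x-r)=2u(x,r)-f(x+r)$, both values $f(x\pm r)$ are within $4a_I$ of $f(z)$. So $r$ is anchored for the family of all pairs $(z',4a_{I'})$ with $z'\in\partial I'$. Let $\CA_R$ refer to this family, and put
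\[
m_R=\mu\big(I\cap[x+\max(R,d),\,x+2R]\big).
\]
On $\CR$ we have $rv(x,r)=f(x+r)-u(x,r)$. Hence $\osc_\CR u(x,\cdot)\le m_R+4R\CA_R(x)$, and \eqref{eq:U} gives
\[
N_R\lesssim\CA_R(x)+\frac{m_R+U_R}R\lesssim\CA_R(x)+\frac{m_R}R+\frac{E_R}{R^2}.
\]
The integral of $\sum_Rm_R/R$ over the points $x\in I$ under consideration is at most
\[
4\int_I\int_z^{(z+t)/2}\frac{\mathrm dx}{t-x}\dd\mu(t)\lesssim a_I .
\]
By Lemma \ref{lem:anchor} and \eqref{eq:E}, the small scales contribute $O(\sum a_{I'})$ to the integral of \eqref{eq:split}.

\emph{Step 3: large scales.} For a set $S$ let $\psi(S)=(\sum_{z\in S}D(z)^\rho)^{1/\rho}$, where $z$ runs over the endpoints of the cells. Put
\[
\beta_R(x)=\min\big\{\psi([x-4R,x)),\ \psi([x,x+4R))\big\}.
\]
Let $R$ be large. By symmetry, suppose that the second term is the minimum. Every cell that meets $S=[x,x+2R]$ has an endpoint in $[x,x+4R)$. So the numbers $a_{I'}$ of these cells have $\ell^\rho$ norm $O(\beta_R)$. In particular $D\lesssim\beta_R$ on $S$.

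On $I'\cap S$, \eqref{eq:twosided} shows that $g_R$ has oscillation $O(a_{I'})$ and second derivative $O(a_{I'}/R^2)$. Hence it has variation $O(a_{I'})$ there, and $f-g_R$ has both size and variation $O(a_{I'})$ there. In a partition of $S$, each cell contains an end of at most two increments that leave it. Consequently $\|f-g_R\|_{V^\rho(S)}\lesssim\beta_R$. Using the bound for $g_R''$ again, we find that
\[
\varphi(r):=f(x+r)-f(x)-s_Rr
\]
has size and $\rho$-variation $O(\beta_R)$ on $[0,2R]$. By \eqref{eq:critical},
\[
v(x,r)-s_R=\frac{\varphi(r)-(u(x,r)-f(x))}r\qquad\text{for }r\in\CR,
\]
and $|u(x,r)-f(x)|\le D(x)\lesssim\beta_R$. Together with \eqref{eq:U}, this gives
\[
N_R\lesssim\frac{\beta_R+U_R}R\lesssim\frac{\beta_R}R+\frac{E_R}{R^2}.
\]

On $S$, the function $g_R-g_{R/2}$ is $O(\beta_R)$ and its second derivative is $O(\beta_R/R^2)$. So $|s_R-s_{R/2}|\lesssim\beta_R/R$ if $R/2$ is large as well. If $R$ is the least large scale, then $|I|/4<R\le|I|/2$. On $I$, the function $g_R$ then has oscillation $O(a_I)$ and second derivative $O(a_I/|I|^2)$. Thus $|s_R|\lesssim a_I/|I|$, whose integral over $I$ is $O(a_I)$.

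\emph{Step 4: summation of $\beta_R$.} For $L>0$ let
\[
\Gamma(L)=\frac1L\int_\R\psi([x,x+L))\dd x,\qquad\text{so that}\quad0\le\Gamma(L)\le\sum_zD(z)\lesssim\sum_{I'}a_{I'} .
\]
For $s,t\ge0$ one has $s+t-(s^\rho+t^\rho)^{1/\rho}\ge(2-2^{1/\rho})\min(s,t)$. Applying this to $\psi([x-4R,x))$ and $\psi([x,x+4R))$ and integrating, we get
\[
\Gamma(4R)-\Gamma(8R)\ge\frac{2-2^{1/\rho}}{8R}\int_\R\beta_R .
\]
The left side telescopes, and $2-2^{1/\rho}\gtrsim1/\rho'$. Hence
\begin{equation}\label{eq:beta}
\sum_R\frac1R\int_\R\beta_R\lesssim\rho'\sum_{I'}a_{I'} .
\end{equation}
Steps 2--4, \eqref{eq:E} and Lemma \ref{lem:cells} prove the first assertion. In the situation of the second there are $O(1)$ cells. Then $\psi$ is comparable to its version with $\rho=2$, so \eqref{eq:beta} holds without the factor $\rho'$.
\end{proof}

\section{Boundedness}\label{sec:bounded}

We prove a local estimate, which will also give absolute continuity.

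\begin{proposition}\label{prop:local}
Let $f\in\CP$, let $\Omega$ be a closed interval and let $E\subset\Omega$ be measurable. Then
\[
\int_E|(\CV_\rho f)'|\lesssim\rho'\mu(\Omega)+\mu(\R)\int_E\frac{\mathrm dx}{\dist(x,\partial\Omega)},
\]
where the last term is absent if $\Omega=\R$.
\end{proposition}

\begin{proof}
Fix $\eps>0$ and put
\[
D=M_\Omega f+M_\Omega(-f)+\eps,\qquad\theta=\min(\rho-1,1).
\]
Thus $D(x)-\eps$ is the oscillation of $u(x,r)$ over the radii with $B(x,r)\subset\Omega$. In particular $D\le2V_\eps$. By Lemma \ref{lem:kurka}, the cells of $D$ satisfy $\sum a_I\lesssim\mu(\Omega)+\eps$. Proposition \ref{prop:two} applies to $D$ and gives a function $\CF$ with
\begin{equation}\label{eq:F}
\int_\Omega\CF\lesssim\rho'(\mu(\Omega)+\eps).
\end{equation}

For dyadic $\lambda$, cut $\R$ into consecutive closed intervals of $\mu$-measure $\lambda$, the last one having measure at most $\lambda$. Let $\CJ_\lambda$ be the family of unions of at most three consecutive pieces. Every interval of $\mu$-measure less than $2\lambda$ is contained in some $J\in\CJ_\lambda$.

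For $J\in\CJ_\lambda$, let $\CF_J$ be the function of Proposition \ref{prop:two} for $f_J$, the domain $\R$ and the constant majorant $3\lambda$. Define
\[
H_\lambda=\sum_{J\in\CJ_\lambda}\chi_J\big(\CF_J+\CG_Jf+\CG_J(-f)\big).
\]
By Propositions \ref{prop:one} and \ref{prop:two}, each summand has integral $O(\lambda)$. A cell $I$ meets $O(1+\mu(I)/\lambda)$ members of $\CJ_\lambda$, so
\begin{equation}\label{eq:H}
\int_IH_\lambda\lesssim a_I\qquad\text{for }\lambda\le a_I .
\end{equation}
We claim that for almost every $x\in\Omega$,
\begin{equation}\label{eq:pointwise}
|V_\eps'(x)|\lesssim|f'(x)|+\frac{\mu(\R)}{\dist(x,\partial\Omega)}+\CF(x)+\sum_{\lambda\le D(x)}\Big(\frac\lambda{D(x)}\Big)^\theta H_\lambda(x).
\end{equation}

Take the radii of Lemma \ref{lem:derivative}, and write $\mu_i=\mu(B(x,r_i))$ and $D=D(x)$. We divide the indices $1\le i\le n$ into groups of consecutive integers.
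\begin{itemize}
\item The \emph{outer} group consists of $n$ and of those $i$ with $B(x,5r_i)\not\subset\Omega$.
\item The \emph{far} group consists of the remaining $i$ with $\mu_i\ge D$.
\item The $\lambda$-\emph{group}, for dyadic $\lambda\le D$, consists of the remaining $i$ with $\lambda\le\mu_i<2\lambda$.
\end{itemize}
Every index belongs to a group, since $\mu_i\ge2|\Delta_1|>0$ for $0<i<n$.

On each group, consider the supremum plus the $\rho$-variation of the sequence $v(x,r_i)$. By \eqref{eq:outer}, this quantity is $O(\mu(\R)/\dist(x,\partial\Omega))$ for the outer group. It is at most $\CF(x)$ for the far group. For the $\lambda$-group it is at most $H_\lambda(x)$, because the intervals $B(x,r_i)$ of the group all lie in one $J\in\CJ_\lambda$.

By \eqref{eq:V1}, the sum of $|\Delta_i|$ over the $\lambda$-group is at most $\lambda$. So the $\ell^{\rho'}$ norm of $\gamma$ on that group is at most
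\[
\min(1,2\lambda/D)^{\rho-1}\le2(\lambda/D)^\theta .
\]
On the other groups it is at most $1$. H\"older's inequality within each group now bounds all of \eqref{eq:derivative} by the right side of \eqref{eq:pointwise}, except for the terms
\[
|\gamma_{i+1}|\,|v(x,r_i)|,\qquad\text{where $i=0$, or $i<n$ is the last index of its group.}
\]
The term $i=0$ is at most $|f'(x)|$. The term from the far group is at most $\CF(x)$.

It remains to treat the last index $i$ of each $\lambda_0$-group. Here $\Delta_{i+1}$ may be much larger than $\lambda_0$. Put $m=\min(|\Delta_{i+1}|,D)$, so that $|\gamma_{i+1}|\le2(m/D)^\theta$.

\emph{Case 1: $m<2\lambda_0$.} The term is $O((\lambda_0/D)^\theta H_{\lambda_0}(x))$.

\emph{Case 2: $m\ge2\lambda_0$.} Let $\lambda$ be the dyadic number with $2\lambda\le m<4\lambda$. Then $\lambda_0\le\lambda\le D$, and \eqref{eq:V1} gives
\[
\mu_i<2\lambda,\qquad\mu_{i+1}\ge2|\Delta_{i+1}|\ge4\lambda .
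\]
In particular, each $\lambda$ arises from at most one $i$. Choose $J\in\CJ_\lambda$ containing $B(x,r_i)$. Since $\mu(J)\le3\lambda$, every radius $r$ with $B(x,r)\subset J$ satisfies $r<r_{i+1}$. If $\Delta_{i+1}<0$, then Lemma \ref{lem:derivative} ii) and \eqref{eq:V1} give
\[
M_Jf(x)=\max_{r\le r_i}u(x,r)\le f(x)+\mu_i .
\]
This is \eqref{eq:near}, so $|v(x,r_i)|\le\CG_Jf(x)$. If $\Delta_{i+1}>0$, the same holds with $-f$. In both cases the term is $O((\lambda/D)^\theta H_\lambda(x))$. This proves \eqref{eq:pointwise}.

By \eqref{eq:H}, the integral over $\Omega$ of the last term in \eqref{eq:pointwise} is at most a constant times
\[
\sum_I\ \sum_{\lambda\le a_I}\Big(\frac\lambda{a_I}\Big)^\theta a_I\lesssim\frac1\theta\sum_Ia_I\lesssim\rho'(\mu(\Omega)+\eps).
\]
As $\eps\to0$, we have $V_\eps'\to(\CV_\rho f)'$ almost everywhere. The proposition follows from \eqref{eq:F}, \eqref{eq:pointwise} and Fatou's lemma.
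\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
For $f\in\CP$, take $E=\Omega=\R$ in Proposition \ref{prop:local} and recall that $\CV_\rho f$ is Lipschitz.

Now let $f$ have bounded variation, and fix $x_1<\dots<x_m$. For large $n$, let $f_n\in\CP$ interpolate $f$ at the nodes of a partition of $[-n,n]$ of mesh at most $2/n$, and be constant on both sides of that interval. Choose the partition so that $x_j-1/n$ and $x_j+1/n$ are consecutive nodes for every $j$. Then $\Var(f_n)\le\Var(f)$.

The differences $f_n-f$ are uniformly bounded and tend to $0$ almost everywhere. They are also uniformly small on $|t|\ge T$ if $T$ is large and $n\ge T$. So $A_r(f_n-f)(x_j)\to0$ uniformly in $r\ge\delta$, for each $\delta>0$. For $r\le\delta$, with $\delta$ small and $n$ large, both $A_rf(x_j)$ and $A_rf_n(x_j)$ are close to $\frac12(f(x_j+)+f(x_j-))$, by the choice of nodes. Hence
\[
e_n:=\max_j\,\sup_{r>0}|A_r(f_n-f)(x_j)|\longrightarrow0 .
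\]
The proof of \eqref{eq:V1} gives $\CV_1(f_n-f)\le\Var(f)$. Therefore
\[
|\CV_\rho f_n(x_j)-\CV_\rho f(x_j)|\le\CV_\rho(f_n-f)(x_j)\le(2e_n)^{1/\rho'}\Var(f)^{1/\rho}\longrightarrow0 .
\]
It follows that $\sum_j|\CV_\rho f(x_{j+1})-\CV_\rho f(x_j)|\lesssim\rho'\Var(f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:discrete}]
Let $f=F(n)$ on $[n-\frac12,n+\frac12)$. The discrete averages at $n$ are the numbers $A_{N+1/2}f(n)$. The function $r\mapsto A_rf(n)$ is constant on $(0,\frac12]$ and monotone between consecutive half-integers. Hence $W(n)=\CV_\rho f(n)$, and \eqref{eq:main} applies.
\end{proof}

\section{Absolute continuity and sharpness}\label{sec:last}

\subsection{End of the proof of Theorem \ref{thm:main}}

We deduce absolute continuity from the local estimate, as is done for maximal functions in \cite{Long}. Let $f\in W^{1,1}(\R)$, and choose $f_n\in\CP$ with $\|f_n'-f'\|_1\to0$. Since
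\[
|\CV_\rho f_n-\CV_\rho f|\le\CV_1(f_n-f)\le\|f_n'-f'\|_1,
\]
the functions $\CV_\rho f_n$ converge uniformly to $\CV_\rho f$. So $\CV_\rho f$ is continuous, and it has bounded variation by \eqref{eq:main}. Let $\nu$ be its variation measure.

Let $K$ be a compact set of Lebesgue measure zero, and let $K_t$ be its open $t$-neighbourhood. Let $E$ be open with $K\subset E\subset K_t$. Tile $\R$ by intervals $P$ of length $t$. For each $P$ that meets $E$, apply Proposition \ref{prop:local} to $f_n$, the set $E\cap P$ and the concentric interval $\Omega=3P$. Summing over $P$ and using the lower semicontinuity of the variation, we obtain
\[
\nu(K)\le\liminf_{n\to\infty}\int_E|(\CV_\rho f_n)'|\lesssim\rho'\int_{K_{3t}}|f'|+\frac{|E|}t\|f'\|_1 .
\]
Letting $|E|\to0$ and then $t\to0$ gives $\nu(K)=0$. Thus $\CV_\rho f$ is absolutely continuous, and the bound for its derivative is \eqref{eq:main}. \qed

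\subsection{Proof of Theorem \ref{thm:sharp}}

Let $1\le\rho<\infty$ and $f(x)=\sin x\,\chi_{[-2\pi N,2\pi N]}(x)$, so that $\|f'\|_1=8N$. For $|x|\le\pi N$ and $r\le\pi N$,
\[
A_rf(x)=\sin x\,\frac{\sin r}r .
\]
If $|x|\le\pi N$ and $|\sin x|=1$, testing with the radii that are multiples of $\pi/2$ gives
\[
\CV_\rho f(x)\gtrsim S_N:=\Big(\sum_{j=1}^Nj^{-\rho}\Big)^{1/\rho}.
\]
If $|x|\le\pi N$ and $\sin x=0$, then $A_rf(x)=0$ unless $\pi N\le r\le3\pi N$. The function $r\mapsto2rA_rf(x)$ is bounded by $2$ and is $2$-Lipschitz. So $\sup_r|A_rf(x)|\lesssim1/N$ and $\CV_1f(x)\lesssim1$, whence $\CV_\rho f(x)\lesssim N^{1/\rho-1}$.

Points of the two kinds alternate, so
\[
\frac{\Var(\CV_\rho f)}{\|f'\|_1}\ge cS_N-CN^{1/\rho-1}
\]
with absolute constants $c,C>0$. Let $N\to\infty$. For $\rho=1$ the right side tends to infinity. For $\rho>1$ it tends to $c\,\zeta(\rho)^{1/\rho}$, and $\zeta(\rho)\ge\max(1,1/(\rho-1))$ gives $\zeta(\rho)^{1/\rho}\gtrsim\rho'$. \qed

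\end{document}
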